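\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\M}{{\bf M}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Two-sided bounds]{\bf Two-sided bounds for the fundamental solution of an equation by Perelman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the first part, we prove Gaussian upper and lower bounds, in terms of actions of space-time paths, for the fundamental solution of the conjugate heat equation under Ricci flow. Only a lower bound on the scalar curvature is assumed, and the flow may be collapsed. In particular, Perelman's lower bound by the reduced distance is improved by the correct volume factor. It also has a converse, with optimal exponent, up to a power of the Ricci curvature scale at one point.

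In the second part, we show that in dimensions five and higher this power cannot be removed, no matter how small the exponent is taken.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about the size of the fundamental solution $G=G(x,T;y,0)$ of Perelman's equation
\[
\begin{cases}
\Delta u-Ru-\partial_t u=0,\\
\partial_t g_{ij}=2R_{ij}.
\end{cases}
\tag{1.1}
\]
For a fixed metric with nonnegative Ricci curvature, Li and Yau [LY] showed that the heat kernel lies between two multiples of $|B(y,\sqrt T)|^{-1}e^{-d^2/((4\mp\e)T)}$. For (1.1), Perelman [P] proved $G\ge(4\pi T)^{-n/2}e^{-\ell}$ with no curvature assumption, where $\ell$ is the reduced distance. Q. S. Zhang [Z] asked for an upper bound to go with it. In Theorem 5.1 of [Z] he obtained a Gaussian upper bound, with an unspecified constant in the exponent, when $\Ric\ge0$ and the injectivity radius is bounded below.

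Further Gaussian bounds under conditions on the Ricci curvature are in [CZ] and [Zhu]. For bounded scalar curvature, two-sided bounds were proved by Bamler and Zhang [BZ], and recently, without a noncollapsing assumption, by Li, Qu, Song and Wu [LQSW]. For general flows Bamler [B], building on Hein and Naber [HN], proved a Gaussian upper bound in terms of the distance from $x$ to an $H_n$-center. Fang and Li [FL] lowered its constant from $8+\e$ to $4+\e$. However, an $H_n$-center is defined through $G$ itself, and [B, Section 1.4] explains why no lower bound in terms of this distance is expected. As far as we know, $G$ has been bounded above by means of $\ell$ only in situations where $\ell$ is comparable to $d^2/T$, as for the Type I solutions in [X].

The statement one would like is the Li-Yau estimate with $\ell$ in place of $d^2/4T$, namely
\[
C^{-1}e^{-C\ell}\le VG\le Ce^{-c\ell}. \tag{1.2}
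\]
Here $V$ is the volume attached to the pointed Nash entropy, and the constants should depend only on the dimension and a lower bound for $TR$. We prove
\[
C^{-1}e^{-(1+\e)\ell}\le VG\le C\Big(\frac{T}{r_x^2}\Big)^{C}e^{-\ell/(2+\e)}, \tag{1.3}
\]
where $r_x$ is the scale of the Ricci curvature at the single point $(x,T)$. The numbers $1$ and $2$ in the exponents are optimal. For $n\ge5$ the factor containing $r_x$ cannot be dropped: the upper bound in (1.2) is false for every $c>0$.

In Section 2 we prove an upper bound with constant $4+\e$ which involves no curvature scale at all. It uses an action whose weight vanishes, arbitrarily slowly, at the two ends of the path. It implies Theorem 5.1 of [Z] without the injectivity radius assumption, as well as the bounds by $H_n$-centers just mentioned. Lower bounds are proved in Section 3. In Section 4 we deduce (1.3), and a two-sided bound with constants $4\pm\e$ in terms of the unweighted action. The examples are in Section 5.

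The notation is that of [Z]. Thus $\M$ is a compact connected $n$-manifold without boundary, $n\ge2$, and $g(t)$, $t\in[0,T]$, is a smooth backward Ricci flow as in (1.1). We write $d(\cdot,\cdot,t)$, $B(x,r;t)$, $d\mu_t$ and $|\cdot|_t$ for distance, balls, volume element and volume under $g(t)$. Throughout, $\Lambda\ge0$ is a number such that
\[
R\ge-\Lambda/T\quad\text{on }\M\times[0,T].
\]
By the maximum principle one may take $\Lambda=T\max R^-(\cdot,T)$, or $\Lambda=n/2$ if the flow extends to $[0,2T]$. In Sections 2--4, $C$ may change from line to line and depends only on $n$, $\Lambda$ and the parameters $\e,\delta$. The statements there are invariant under parabolic scaling, so in the proofs we take $T=1$.

\section{A Gaussian upper bound without assumptions on the Ricci curvature}

Recall that $G(x,t;y,s)$, $s<t$, solves (1.1) in $(x,t)$ and solves $\Delta u+\partial_su=0$ in $(y,s)$. The measure $d\nu^t_{y,s}=G(\cdot,t;y,s)\,d\mu_t$ has mass one. Put
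\[
V(y,s;t)=\exp\Big(-\int\log G(\cdot,t;y,s)\,d\nu^t_{y,s}\Big),\qquad V=V(y,0;T).
\]
Then $V(y,s;t)=(4\pi e(t-s))^{n/2}e^{\mathcal N}$, where $\mathcal N$ is the pointed Nash entropy at $(y,s)$ and scale $t-s$. We need Theorems 7.1, 8.1, 5.9 and Proposition 5.13 of [B], which in this notation read as follows.
\medskip

{\bf Theorem B.} {\it There is $C_0=C_0(n,\Lambda)$ such that, for $0\le s<t\le T$,
\[
G(x,t;y,s)\le\frac{C_0}{V(y,s;t)},\qquad |B(y,\sqrt{t-s};s)|_s\le C_0V(y,s;t), \tag{2.1}
\]
\[
|\nabla_y\log V(y,s;t)|^2\le\frac n{2(t-s)}+\frac\Lambda T,\qquad
(\partial_s+\Delta_y)\log V(y,s;t)\ge-\frac n{2(t-s)}, \tag{2.2}
\]
\[
\partial_t\log V(y,s;t)=\int\big(|\nabla\log G(\cdot,t;y,s)|^2+R\big)\,d\nu^t_{y,s}\le\frac n{2(t-s)}. \tag{2.3}
\]}

By a path we mean an absolutely continuous curve $\gamma:[0,T]\to\M$ with $\gamma(0)=y$ and $\gamma(T)=x$. For a weight $w\ge0$ set
\[
L_\gamma(t)=|\gamma'(t)|^2_{g(t)}+R(\gamma(t),t)+\frac\Lambda T\ \ge0,\qquad
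A_w=\inf_\gamma\int_0^TwL_\gamma\,dt.
\]
Perelman's reduced distance and the unweighted action (twice the $L_0$ distance of Lott [Lo]) are
\[
\ell=\inf_\gamma\frac1{2\sqrt T}\int_0^T\sqrt t\,(|\gamma'|^2+R)\,dt,\qquad
E=\inf_\gamma\int_0^T(|\gamma'|^2+R)\,dt.
\]
For these two infima piecewise smooth paths suffice. Note that $A_{\sqrt{t/T}}=2\ell+\frac23\Lambda$ and $A_1=E+\Lambda$.

\begin{theorem}
Let $\e,\delta\in(0,1)$ and $b_0,b_1\in(0,1]$. Suppose $w$ is continuous and
\[
0\le w(t)\le\min\Big\{1,\ \Big(\frac t{b_0T}\Big)^\delta,\ \Big(\frac{T-t}{b_1T}\Big)^\delta\Big\}. \tag{2.4}
\]
Then there is $C=C(n,\Lambda,\e,\delta)$ such that, for all $x,y\in\M$,
\[
G(x,T;y,0)\le\frac{C}{(b_0b_1)^C\,V}\exp\Big(-\frac{A_w}{4+\e}\Big).
\]
\end{theorem}

{\it Remark 2.1.} The proof follows the flow lines of the Brownian bridge from $y$ to $x$ and bounds their mean action by two relative entropies. This calculus is familiar from the Schr\"odinger problem; see [Le], [Co], and for Ricci flow the recent preprint [SB].
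\medskip

{\bf Proof of Theorem 2.1.} We may assume that $w$ equals the right side of (2.4). Write
\[
Z=G(x,1;y,0),\qquad v=G(\cdot,\cdot\,;y,0),\qquad u=G(x,1;\cdot,\cdot),\qquad F=\log\frac{C_0}{ZV}.
\]
By (2.1), $F\ge0$. We have to show
\[
A_w\le(4+\e)F+C\Big(1+\log\frac1{b_0b_1}\Big). \tag{2.5}
\]

For $0<t<1$, the measure $d\rho_t=Z^{-1}uv\,d\mu_t$ has mass one by the reproducing formula. It tends to $\delta_y$ as $t\to0$ and to $\delta_x$ as $t\to1$. We have $\partial_t(uv\,d\mu_t)=(u\Delta v-v\Delta u)\,d\mu_t$. Hence, with $X=\nabla\log(u/v)$, every smooth $\phi$ satisfies
\[
\begin{aligned}
\frac d{dt}\int\phi\,d\rho_t&=\int(\phi_t+X\cdot\nabla\phi)\,d\rho_t\\
&=\int(\phi_t+\Delta\phi+2\nabla\log u\cdot\nabla\phi)\,d\rho_t\\
&=\int(\phi_t-\Delta\phi-2\nabla\log v\cdot\nabla\phi)\,d\rho_t.
\end{aligned}
\tag{2.6}
\]
Consider
\[
\alpha(t)=\int\log\frac vZ\,d\rho_t,\qquad \beta(t)=\int\log\frac uZ\,d\rho_t.
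\]
Since $v(x,1)=u(y,0)=Z$, we have $\alpha(1-)=\beta(0+)=0$. By (2.6),
\[
\alpha'=-\int(|\nabla\log v|^2+R)\,d\rho_t,\qquad \beta'=\int|\nabla\log u|^2\,d\rho_t. \tag{2.7}
\]
In particular $\alpha\ge-\Lambda$ and $\beta\ge0$.

Next we bound $\alpha$ and $\beta$ from above. From (2.3), $V(y,0;t)\ge t^{n/2}V$. So (2.1) gives
\[
\alpha(t)\le F+\frac n2\log\frac1t. \tag{2.8}
\]
Define $\e'$ by $2/(1-\e')=2+\e$. By (2.6), (2.2) and (2.7),
\[
\begin{aligned}
\frac d{dt}\int\log V(\cdot,t;1)\,d\rho_t
&\ge-\frac n{2(1-t)}-2\Big(\frac n{2(1-t)}+\Lambda\Big)^{1/2}\sqrt{\beta'}\\
&\ge-\e'\beta'-\frac C{1-t}.
\end{aligned}
\]
The integral on the left tends to $\log V$ as $t\to0$. Applying (2.1) to $u$, we find
\[
\beta(t)\le\log\frac{C_0}Z-\int\log V(\cdot,t;1)\,d\rho_t\le F+\e'\beta(t)+C\log\frac1{1-t},
\]
that is,
\[
2\beta(t)\le(2+\e)F+C\log\frac1{1-t}. \tag{2.9}
\]

Let $K(t)=\int(|X|^2+R+\Lambda)\,d\rho_t$. Since $R+\Lambda\ge0$, (2.7) shows $K\le2(\beta'-\alpha'+\Lambda)$. Therefore, for $0<t_1<t_2<1$,
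\[
\int_{t_1}^{t_2}K\,dt\le2\beta(t_2)+2\alpha(t_1)+4\Lambda
\le(4+\e)F+C\Big(1+\log\frac1{t_1(1-t_2)}\Big). \tag{2.10}
\]
For $0<\lambda<1$ the set $\{w>\lambda\}$ is empty or is the interval $(b_0\lambda^{1/\delta},1-b_1\lambda^{1/\delta})$. We apply (2.10) to it and integrate in $\lambda$. This shows that $\int_0^1wK\,dt$ is at most the right side of (2.5).

It remains to see that $A_w\le\int_0^1wK\,dt$. Let $\gamma_z:(0,1)\to\M$ be the integral curve of $X$ with $\gamma_z(1/2)=z$. By the first line of (2.6), the map $z\mapsto\gamma_z(t)$ carries $\rho_{1/2}$ to $\rho_t$. Thus
\[
\int\!\!\int_0^1wL_{\gamma_z}\,dt\,d\rho_{1/2}(z)=\int_0^1wK\,dt<\infty.
\]
As $1/w$ is integrable, almost every $\gamma_z$ has finite length and extends to an absolutely continuous curve on $[0,1]$. Its endpoints are almost surely $y$ and $x$, because of the limits of $\rho_t$. So the inner integral is at least $A_w$ for almost every $z$. \qed

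\begin{corollary}
If $\Ric\ge0$ on $\M\times[0,T]$, then for every $\e>0$,
\[
G(x,T;y,0)\le\frac{C(n,\e)}{|B(y,\sqrt T;0)|_0}\exp\Big(-\frac{d(x,y,0)^2}{(4+\e)T}\Big).
\]
\end{corollary}

{\bf Proof.} Take $\Lambda=0$, $b_0=b_1=1$ and
\[
w(t)=\min\{t,1-t\}^\delta,\qquad\text{so that}\quad\int_0^1\frac{dt}w=\frac{2^\delta}{1-\delta}. \tag{2.11}
\]
Since $g(t)\ge g(0)$, the Cauchy-Schwarz inequality gives $d(x,y,0)^2\le2^\delta A_w/(1-\delta)$. Now use Theorem 2.1 with $\delta$ small, and (2.1). \qed
\medskip

{\it Remark 2.2.} By volume comparison, $|B(x,\sqrt T;T)|_0\le(1+d(x,y,0)/\sqrt T)^n|B(y,\sqrt T;0)|_0$. Hence the corollary contains Theorem 5.1 of [Z]. The injectivity radius, and the additional terms $1+T^{-n/2}$ in that theorem, are not needed.

\section{Lower bounds without a noncollapsing assumption}

Perelman's lower bound has the factor $T^{-n/2}$, which on a collapsed flow is much smaller than $1/V$. The next theorem recovers the factor $1/V$.

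\begin{theorem}
Let $\e\in(0,1)$. There is $C=C(n,\Lambda,\e)$ such that the following hold for all $x,y\in\M$.

(a). $\displaystyle G(x,T;y,0)\ge\frac1{CV}\,e^{-(1+\e)\ell}$.

(b). For every piecewise smooth path $\gamma$ and $0<b\le1/2$,
\[
G(x,T;y,0)\ge\frac{b^C}{CV}\exp\Big(-\frac1{4-\e}\Big[\int_0^TL_\gamma\,dt+\int_{(1-b)T}^TL_\gamma\,dt\Big]\Big).
\]
\end{theorem}

The idea is to thicken a path into a family of probability measures, by replacing $\gamma(s)$ with $\nu_{\gamma(s),s}^{s+h(s)}$ for a suitable delay $h$. The speed of this family is controlled by the next lemma. It is an infinitesimal form of Lott's monotonicity of the $L_0$ transport cost [Lo]; see also [T] and [FH]. Related computations appear in [BZ, Lemma 3.1] and [LQSW, Lemma 2.1].

\begin{lemma}
Fix $t$ and $\phi\in C^\infty(\M)$, and let $U(z,s)=\int\phi\,d\nu^t_{z,s}$ for $s<t$. Then for $\xi\in T_z\M$ and $\nu=\nu^t_{z,s}$,
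\[
\Big|(\partial_sU+\xi\cdot\nabla U)(z,s)+\int\Delta\phi\,d\nu\Big|^2
\le\Big(|\xi|^2+R(z,s)-\int R\,d\nu\Big)\int|\nabla\phi|^2\,d\nu,
\]
and $\int R\,d\nu\le R(z,s)$. The integrands are taken at time $t$.
\end{lemma}

{\bf Proof.} Since $(\partial_s+\Delta)U=0$, the Bochner formula and the flow equation give
\[
\begin{gathered}
(\partial_s+\Delta)|\nabla U|^2=2|\nabla^2U|^2,\qquad
(\partial_s+\Delta)\Delta U=-2\langle\Ric,\nabla^2U\rangle,\\
(\partial_s+\Delta)R=-2|\Ric|^2.
\end{gathered}
\]
Hence $Q=|\nabla U|^2-2\Delta U-R$ satisfies $(\partial_s+\Delta)Q=2|\nabla^2U+\Ric|^2\ge0$, and so $Q(z,s)\le\int Q(\cdot,t)\,d\nu$. Using $|\nabla U|^2\ge2\xi\cdot\nabla U-|\xi|^2$, we get
\[
2\Big(\partial_sU+\xi\cdot\nabla U+\int\Delta\phi\,d\nu\Big)\le|\xi|^2+R(z,s)-\int R\,d\nu+\int|\nabla\phi|^2\,d\nu.
\]
Replace $\phi$ by $\lambda\phi$ and optimize over $\lambda\in\mathbb R$. The last assertion is the case $\phi=0$, $\xi=0$. \qed
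\medskip

{\bf Proof of Theorem 3.1.} Let $f=-\log G(\cdot,\cdot\,;y,0)$, so that
\[
-f_t=-\Delta f+|\nabla f|^2-R. \tag{3.1}
\]
We also use the Harnack inequality of [KZ] and [Ca], whose proof we recall. By Perelman's identity [P, Section 9], $P=2\Delta f-|\nabla f|^2+R$ satisfies
\[
(\partial_t-\Delta+2\nabla f\cdot\nabla)P=-2|\Ric+\nabla^2f|^2\le-\frac1{2n}\big(P+|\nabla f|^2+R\big)^2.
\]
Where $P\ge\Lambda$, the right side is at most $-(P-\Lambda)^2/2n$. The maximum principle gives $P\le\Lambda+2n/t$, which is the same as
\[
-f_t\ge\frac12\big(|\nabla f|^2-R-\Lambda\big)-\frac nt. \tag{3.2}
\]

Let $\gamma$ be a piecewise smooth path and $L=L_\gamma$. Let $k>0$ be integrable and piecewise continuous on $(0,1)$, and suppose that
\[
h(s)=\int_s^1(1-k)>0\quad\text{for }0\le s<1.
\]
Put $t(s)=s+h(s)$, so that $t'=k$ and $t(1)=1$. Consider
\[
\nu_s=\nu^{t(s)}_{\gamma(s),s},\qquad \Phi(s)=-\int f(\cdot,t(s))\,d\nu_s.
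\]
As $s\to1$ we have $\nu_s\to\delta_x$. Also $\partial_t\log V(y,0;t)\ge-\Lambda$ by (2.3). Thus
\[
\Phi(1-)=\log G(x,1;y,0),\qquad \Phi(0)=-\log V(y,0;h(0))\ge-\log V-\Lambda. \tag{3.3}
\]

To estimate $\Phi'$, write
\[
Y^2=\int|\nabla f|^2d\nu_s,\quad I=\int|\nabla\log G(\cdot,t(s);\gamma(s),s)|^2d\nu_s,\quad S=\int(R+\Lambda)\,d\nu_s.
\]
Then $0\le S\le L(s)$ by Lemma 3.2, and $I+S\le C/h$ by (2.3). Integration by parts gives $|\int\Delta f\,d\nu_s|\le\sqrt I\,Y$. For a fixed function $\phi$ we have $\partial_t\int\phi\,d\nu^t_{z,s}=\int\Delta\phi\,d\nu^t_{z,s}$. So the chain rule and Lemma 3.2 show
\[
\Phi'\ge-k\int f_t\,d\nu_s-(k-1)\int\Delta f\,d\nu_s-\sqrt{L-S}\ Y. \tag{3.4}
\]
Fix $\delta\in(0,1/2)$. Substituting (3.1) into (3.4) and minimizing in $Y$, we obtain
\[
\begin{aligned}
\Phi'&\ge kY^2-kS-\big(|2k-1|\sqrt I+\sqrt L\big)Y\\
&\ge-\frac{1+\delta}{4k}L-\frac Ch\Big(k+\frac1k\Big).
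\end{aligned}
\tag{3.5}
\]
Where $k\le1$, we may use (3.2) instead. This gives
\[
\begin{aligned}
\Phi'&\ge\frac k2(Y^2-S)-\frac n{t(s)}-\big((1-k)\sqrt I+\sqrt{L-S}\big)Y\\
&\ge-\frac{1+\delta}{2k}L-\frac{C(1-k)^2}{kh}-\frac n{t(s)}.
\end{aligned}
\tag{3.6}
\]

{\bf Part (a).} Take $k(s)=(1-\delta)/(2\sqrt s)$ on $(0,1-\delta)$ and $k(s)=s$ on $[1-\delta,1)$. On the second interval $h=(1-s)^2/2$, so the last two terms in (3.6) are bounded. On the first interval $h$ is concave, with
\[
h(1-\delta)=\delta^2/2,\qquad h(0)=\delta^2/2+(1-\delta)-(1-\delta)^{3/2}.
\]
Hence $h\ge\delta^2/2$ there, and the last term in (3.5) has bounded integral. We integrate (3.5) over the first interval and (3.6) over the second. By (3.3),
\[
\log\big(VG(x,1;y,0)\big)\ge-\frac{1+\delta}{2(1-\delta)^{3/2}}\int_0^1\sqrt s\,L\,ds-C.
\]
Taking $\delta$ small and minimizing over $\gamma$ proves (a).

{\bf Part (b).} Take $k=1-\delta$ on $(0,1-b)$ and $k(s)=1-\delta(1-s)/b$ on $[1-b,1)$. On the first interval $h\ge\delta(1-s)/2$. On the second $(1-k)^2/h=2\delta/b$. Integrating as before,
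\[
\log\big(VG(x,1;y,0)\big)\ge-\frac{1+\delta}{4(1-\delta)}\Big[\int_0^{1-b}L\,ds+2\int_{1-b}^1L\,ds\Big]-C\log\frac1b-C.
\]
For small $\delta$ this is (b). \qed
\medskip

{\it Remark 3.1.} Lemma 3.2 also shows that Theorem 2.1 implies the Gaussian bounds of [B] and [FL]. Let $T=t=1$ and $|\nabla\phi|\le1$. The lemma and (2.3) give $|\frac d{ds}U(\gamma(s),s)|\le\sqrt{L_\gamma}+C(1-s)^{-1/2}$ along any path. Let $\phi$ approximate $d(x,\cdot,1)$ and take $w$ from (2.11). Then
\[
\int d(x,\cdot,1)\,d\nu^1_{y,0}\le\Big(\frac{2^\delta A_w}{1-\delta}\Big)^{1/2}+C.
\]
An $H_n$-center is a point $z$ with $\int d(z,\cdot,1)^2d\nu^1_{y,0}\le H_n$, a dimensional constant. So $d(x,z,1)$ obeys the same bound, and therefore $VG\le Ce^{-d(x,z,1)^2/(4+\e)}$.

\section{Two-sided bounds by the reduced distance and the action}

The weight in Theorem 2.1 vanishes at $t=T$, while the weight in $\ell$ does not. To pass from one to the other we need some information near the end of the path. Let $r_x$ and $r_y$ be the largest numbers in $(0,\sqrt T]$ such that
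\[
\begin{aligned}
|\Ric|\le r_x^{-2}\quad&\text{on } B(x,r_x;T)\times[T-r_x^2,T],\\
|\Ric|\le r_y^{-2}\quad&\text{on } B(y,r_y;0)\times[0,r_y^2].
\end{aligned}
\]
They are positive for every smooth flow, and they say nothing about the rest of space-time.

\begin{theorem}
Let $\e\in(0,1)$. There is $C=C(n,\Lambda,\e)$ such that, for all $x,y\in\M$,
\[
\frac1{CV}\,e^{-(1+\e)\ell}\le G(x,T;y,0)\le\frac CV\Big(\frac T{r_x^2}\Big)^Ce^{-\ell/(2+\e)}, \tag{4.1}
\]
\[
\frac1{CV}\Big(\frac{r_x^2}T\Big)^Ce^{-E/(4-\e)}\le G(x,T;y,0)\le\frac CV\Big(\frac T{r_xr_y}\Big)^Ce^{-E/(4+\e)}. \tag{4.2}
\]
\end{theorem}

{\it Remark 4.1.} For a Ricci-flat metric, $r_x=r_y=\sqrt T$ and $E=4\ell=d^2/T$, and (4.2) is the Li-Yau estimate. Large flat tori show that the number $1$ in the lower bound of (4.1), and the number $4$ in (4.2) and in Theorem 2.1, cannot be improved.

\begin{lemma}
Let $T=1$, $0<\delta\le1/2$, $0<b\le\delta r_x^2$ and $\theta=e^{4\delta}/(1-\delta)$. Suppose a path $\gamma$ satisfies
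\[
J\equiv\int_{1-b}^1\Big(\frac{1-t}b\Big)^\delta|\gamma'|^2\,dt\le\frac{r_x^2}{16b}.
\]
Let $\tilde\gamma$ be obtained by replacing $\gamma|_{[1-b,1]}$ with a minimizing $g(1)$-geodesic of constant speed. Then on $[1-b,1]$,
\[
L_{\tilde\gamma}\le(\theta J+n+\Lambda)/b.
\]
The analogous statement holds at $t=0$, with $r_y$ and $g(0)$.
\end{lemma}

{\bf Proof.} On $B(x,r_x;1)\times[1-b,1]$ we have $e^{-2\delta}g(1)\le g(t)\le e^{2\delta}g(1)$. Follow $\gamma$ backward from $t=1$ to $t=1-b$. As long as it stays in this ball, its $g(1)$-length is at most $e^\delta(bJ/(1-\delta))^{1/2}<r_x$, by the Cauchy-Schwarz inequality. So it never leaves the ball, and neither does the geodesic. Hence $|\tilde\gamma'|^2_{g(t)}\le\theta J/b$, and $R\le nr_x^{-2}\le n/b$ along the geodesic. \qed
\medskip

{\bf Proof of Theorem 4.1.} The lower bound in (4.1) is Theorem 3.1 (a). For the upper bound, fix a small $\delta$ and put
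\[
A=A_{\sqrt t},\qquad b=\frac{\delta r_x^2}{16(1+A)},\qquad w(t)=\min\Big\{\sqrt t,\ \Big(\frac{1-t}b\Big)^\delta\Big\}.
\]
Then $A_w\le A$. Choose $\gamma$ with $\int wL_\gamma\le A_w+1$. We have
\[
J\le(1-\delta)^{-1/2}\int_{1-b}^1wL_\gamma\,dt\le2(1+A),
\]
so Lemma 4.2 applies. Since $w=\sqrt t$ on $[0,1-b]$, the path $\tilde\gamma$ shows
\[
A\le\theta(1-\delta)^{-1/2}(A_w+1)+n+\Lambda.
\]
Now use (2.5) with $b_0=1$, $b_1=b$, and $\delta$ in place of $\e$. This gives
\[
A\le\theta(1-\delta)^{-1/2}(4+\delta)F+C\Big(1+\log\frac1{r_x}+\log(1+A)\Big).
\]
The term $C\log(1+A)$ is at most $\delta A+C$ and can be absorbed. For $\delta$ small we reach $2\ell\le A\le(4+2\e)F+C(1+\log(1/r_x))$, which is the upper bound in (4.1).

For (4.2) put $A=A_1$, define $b$ by the same formula, and let $b_0=\delta r_y^2/(16(1+A))$. The upper bound follows in the same way, with $b_1=b$, with $w$ equal to the right side of (2.4), and with Lemma 4.2 applied at both ends.

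For the lower bound, choose a piecewise smooth $\gamma$ with $\int L_\gamma\le A+1$. Lemma 4.2 at $t=1$ gives
\[
\int_0^1L_{\tilde\gamma}\,dt+\int_{1-\delta b}^1L_{\tilde\gamma}\,dt\le(1+\delta)\big(\theta(A+1)+n+\Lambda\big).
\]
Apply Theorem 3.1 (b) to $\tilde\gamma$, with $\delta b$ and $\delta$ in place of $b$ and $\e$. Absorbing $\log(1+A)$ again and taking $\delta$ small finishes the proof. \qed

\section{The case of expanding solitons}

In this section we test the upper bound in (4.1) on compact flows which approximate expanding solitons.

\begin{theorem}
(a). Let $n\ge2$ and $\Lambda>0$. If $c>1/2$, there is no constant $C$ for which $VG\le C(T/r_x^2)^Ce^{-c\ell}$ holds on all compact flows with $R\ge-\Lambda/T$.

(b). Let $n\ge5$ and $c>0$. There are compact backward Ricci flows on $\M_j^n\times[0,T_j]$, with $T_j\to1$ and $R\ge-1/j$, and points $x_j=y_j$, such that $V$ is bounded below by a positive constant and
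\[
G(x_j,T_j;y_j,0)\,e^{c\ell}\to\infty.
\]
In particular the upper bound in (1.2) is false.
\end{theorem}

{\it Remark 5.1.} We do not know whether the upper bound in (1.2) holds when $n\le4$, when $\Ric\ge0$, or when the flow extends to $[0,2T]$. We have also not determined the best power of $r_x$ in (4.1).
\medskip

Let $(N,g,\psi)$ be a complete expanding soliton of bounded curvature,
\[
\Ric+\tfrac12g=\nabla^2\psi.
\]
We call it {\it admissible} if $R>0$, $e^{-\psi}$ is integrable, $\psi\ge\psi(o)=0$ for some point $o$, and outside a compact set
\[
g=dr^2+\sum_ia_i(r)^2g_{S^{k_i}},\qquad a_i\to\infty,\quad a_i'/a_i\to0\quad\text{as }r\to\infty.
\]
By Shi's estimates, all derivatives of the sectional curvatures $-a_i''/a_i$ are bounded. So, by interpolation, $a_i'/a_i\to0$ implies that all derivatives of $a_i'/a_i$ tend to zero too. Put
\[
R_0=R(o),\qquad \bar R=\int Re^{-\psi}d\mu\Big/\int e^{-\psi}d\mu.
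\]
The next lemma says that $R_0$ governs $\ell$, while $G$ decays no faster than $\bar R$ allows.

\begin{lemma}
Let $N$ be admissible, $n\ge\dim N$ and $\omega>\bar R$. There is $c_1>0$ with the following property. For every $\eta\in(0,1/2)$ there are a compact $n$-dimensional backward Ricci flow with $T=1-\eta$ and $R\ge-\eta$, and a point $x=y$, such that
\[
\begin{gathered}
V\ge c_1,\qquad r_x\ge c_1\sqrt\eta,\qquad G(x,T;y,0)\ge c_1\eta^\omega,\\
E\le R_0\log\frac1\eta+1,\qquad 2\ell\ge R_0\log\frac1\eta-R_0-1.
\end{gathered}
\]
\end{lemma}

{\bf Proof.} We first work on $N$. Let $\Psi_\sigma$, $\sigma>0$, be the diffeomorphisms generated by $-\nabla\psi/\sigma$, with $\Psi_1=\mathrm{id}$. They fix $o$, and $\hat g(\sigma)=\sigma\Psi_\sigma^*g$ is a Ricci flow. Take $t=1-\sigma$ for $\sigma\in[\eta,1]$, and $x=y=o$.

The constant path gives $E\le R_0\log(1/\eta)$. For any path $\gamma$, parametrized by $\sigma$, let $\zeta(\sigma)=\Psi_\sigma(\gamma(\sigma))$. The soliton identity $R+|\nabla\psi|^2=\psi+R_0$ shows
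\[
|\gamma'|^2_{\hat g}+R_{\hat g}=\sigma\Big|\zeta'+\frac{\nabla\psi}\sigma\Big|^2_g+\frac{R_g(\zeta)}\sigma\ge2(\psi\circ\zeta)'+\frac{R_0}\sigma.
\]
Since $\psi\circ\zeta\ge0$ vanishes at both ends, integration by parts gives $\int_\eta^1\sqrt{1-\sigma}\,(\psi\circ\zeta)'\,d\sigma\ge0$. Therefore
\[
2\ell\ge R_0\int_\eta^1\frac{\sqrt{1-\sigma}}\sigma\,d\sigma\ge R_0\log\frac1\eta-R_0.
\]

The operator $-\Delta+\nabla\psi\cdot\nabla+R$ is symmetric with respect to $e^{-\psi}d\mu$. Testing with cut-offs of the constant function, we see that its first Dirichlet eigenvalue $\omega'$ on a large smooth bounded domain $\Omega\ni o$ is at most $\omega$. Let $U>0$ be the eigenfunction. Then $\sigma^{\omega'}U\circ\Psi_\sigma$ solves (1.1) on the moving domain $\Psi_\sigma^{-1}(\Omega)$ and vanishes on its boundary. At $\sigma=1/2$ a small multiple of it lies below the minimal fundamental solution $G_N(\cdot,1/2;o,0)$. By the maximum principle, $G_N(o,1-\eta;o,0)\ge2c_1\eta^\omega$ with $c_1$ independent of $\eta$.

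Now fix $\eta$, and identify $\hat g(\eta)$ with $\eta g$ through $\Psi_\eta$. On $j\le r\le j+1$, use a fixed cut-off function to interpolate between $\log a_i$ and the constant $\log a_i(j)$. Then double the region $\{r\le j+2\}$. The resulting compact manifolds $\M_j$ have uniformly bounded geometry, and $\min R\ge-o(1)$. Every pointed limit of them is $(N,\eta g)$ or Euclidean space.

Run the Ricci flow on $\M_j$ from time $\eta$, and let $B$ bound the curvature of $\hat g$ on $[\eta,1]$. Suppose that, for infinitely many $j$, the curvature of $\M_j$ first reaches $B+1$ at some time $\sigma_j\le1$. Take a limit based at the points where this happens, using Hamilton's compactness theorem [H]. Complete flows of bounded curvature are determined by their initial data [ChZ], so the limit is $\hat g$ or is flat. This is a contradiction. Hence for large $j$ the flows exist on $[\eta,1]$ with curvature at most $B+1$ and $R\ge-\eta$. Based at $o$, they converge smoothly to $\hat g$.

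Paths of bounded action in $\M_j$ have bounded length, so $\ell$ and $E$ converge to their values on $N$. Comparison with Dirichlet kernels of bounded domains gives $\liminf G_{\M_j}\ge G_N$. The bound on $r_x$ follows from $|\Ric_{\hat g}|\le C/\eta$, and the bound on $V$ from (2.1). This proves the lemma for $n=\dim N$, with $j$ large. For larger $n$, take the product with a fixed flat torus. \qed
\medskip

For part (b) we need solitons whose scalar curvature is concentrated near $o$. We find them among the doubly warped expanders studied in [GK], [AK] and [NW], close to B\"ohm's Ricci-flat metric [Bo].

\begin{lemma}
There are admissible solitons on $\mathbb R^3\times S^2$ with $\bar R/R_0$ arbitrarily small.
\end{lemma}

{\bf Proof.} {\it Step 1. The equations.} Let $g=dr^2+a^2g_{S^2}+b^2g_{S^2}$, and put $p=a'/a$, $q=b'/b$, $H=2p+2q$. For parameters $\kappa>0$ and $0\le\lambda\le1/(2\kappa)$ consider
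\[
\begin{aligned}
p'+(H+\lambda\phi')p&=a^{-2}+\lambda/2,\\
q'+(H+\lambda\phi')q&=b^{-2}+\lambda/2,\\
\phi''+H\phi'&=5/2+\lambda S,\qquad S\equiv\kappa+\phi-\phi'^2,
\end{aligned}
\tag{5.1}
\]
with $a=b'=\phi=\phi'=0$ and $a'=b=1$ at $r=0$. In the unknowns $a-r$, $b$, $\phi$ this is a regular singular problem with principal part $\partial_r^2+\frac2r\partial_r$. By the usual contraction argument (compare [Bu]) it has a unique smooth local solution, depending continuously on the parameters, with $a$ odd and $b,\phi$ even. So $g$ is smooth across $r=0$.

Let $\psi=\lambda\phi$ and $W=\Ric+\frac\lambda2g-\nabla^2\psi$. The first two equations say that $W=W_0\,dr^2$. The Bianchi identity gives
\[
\operatorname{div}W-\tfrac12\nabla\operatorname{tr}W+W(\nabla\psi)=-\tfrac12\nabla\big(\Delta\psi+|\nabla\psi|^2-\lambda\psi\big),
\]
and the right side vanishes by the third equation. Thus $(ab)^4e^{2\psi}W_0$ is constant, hence zero. It follows that $R=\lambda^2S$, and for $\lambda>0$ the pair $(\lambda g,\psi)$ is an expanding soliton in our normalization.

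Introduce
\[
\rho=\sqrt{ab},\quad D=\log\frac ab,\quad m=\phi''-\frac12,\quad \mathcal E=\rho^2D'^2+4(\cosh D-1).
\]
Then $H=4\rho'/\rho$ and $m(0)=(1+\lambda\kappa)/3$. The definition of $S$, the equation $W_0=0$ and the Gauss equation give, in this order,
\[
S'=-2\phi'm,\qquad -\frac{4\rho''}\rho=\lambda m+D'^2, \tag{5.2}
\]
\[
12\rho'^2-4=\mathcal E+\lambda\rho^2(2m-\lambda S). \tag{5.3}
\]
Differentiating the third equation of (5.1) and using (5.2), we get
\[
(\rho^5m)'+\lambda\phi'\rho^5m=\frac\lambda5(\rho^5)'S+\rho^5\phi'D'^2. \tag{5.4}
\]
Finally, let a dot denote $d/d\tau$, where $d\tau=dr/\rho$. The difference of the first two equations of (5.1) becomes
\[
\ddot D+(3\rho'+\lambda\rho\phi')\dot D+2\sinh D=0,\qquad
\dot{\mathcal E}=-2(3\rho'+\lambda\rho\phi')\dot D^2. \tag{5.5}
\]

{\it Step 2. A priori bounds.} Suppose $\lambda=0$, or restrict to an interval starting at $0$ on which $S\ge0$. By (5.1), $p,q>0$ for $r>0$. By (5.4), $\rho^5e^{\lambda\phi}m$ is nondecreasing as long as $\phi'\ge0$. Hence $m>0$ and $\phi'\ge r/2$ throughout. By (5.2) and (5.5), $S$ and $\mathcal E$ are nonincreasing and $\rho$ is concave. The third equation of (5.1) gives $(\rho^4\phi')'\le3\rho^4$. Altogether,
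\[
0<m\le3,\qquad r/2\le\phi'\le3r,\qquad \rho\ge r\rho',\qquad 0<p,q\le2/r. \tag{5.6}
\]
In particular the solution continues as long as $S>0$, and for all $r$ if $\lambda=0$.

Next let $\e_0$ be a small absolute constant. Suppose in addition that, on an interval starting at $r_0>0$,
\[
\mathcal E(r_0)\le\e_0,\qquad \rho'\ge1/\sqrt3,\qquad \lambda\rho^2\le\e_0. \tag{5.7}
\]
By (5.3) and (5.6), $\dot\rho/\rho=\rho'=1/\sqrt3+O(\e_0)$, and (5.5) has the form
\[
\ddot D+(\sqrt3+O(\e_0))\dot D+(2+O(\e_0))D=0.
\]
The roots of $z^2+\sqrt3z+2$ have real part $-\sqrt3/2$. So $\mathcal E$ decays like $\rho^{-3+O(\e_0)}$, and we fix $\e_0$ so that this exponent is at most $-5/2$. As $\rho$ is comparable to $r$, we obtain $\mathcal E\le Cr^{-5/2}$ and $\rho^5\phi'D'^2\le Cr^{3/2}$. Here and below $C$ depends only on $r_0$ and on bounds for $\kappa$ and the solution at $r_0$. Integrating (5.4), we conclude that for $r_0\le r_1\le r$ in this interval,
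\[
\mathcal E(r)\le Cr^{-5/2},\qquad
m(r)\le Cr^{-5/2}+\frac\lambda5\Big(S(r_1)+\kappa\frac{\rho(r_1)^5}{\rho(r)^5}\Big). \tag{5.8}
\]

{\it Step 3. The case $\lambda=0$.} Now $g$ and $\phi$ do not depend on $\kappa$, and $12\rho'^2=4+\mathcal E$. Thus (5.5) is an autonomous oscillator with damping at least $\sqrt3$. Also $\tau\to\infty$ as $r\to\infty$, because $\rho$ is concave. Hence $\mathcal E\to0$. By uniqueness for (5.5), $\mathcal E$ never vanishes, so $\rho'>1/\sqrt3$. Fix $r_0$ with $\mathcal E(r_0)<\e_0$. By (5.6) and (5.8),
\[
\kappa_*\equiv\int_0^\infty2\phi'm\,dr\in(0,\infty).
\]
Given $\theta\in(0,1)$, we choose $\kappa=\kappa_*+\theta$. Then $S$ decreases strictly from $\kappa$ to $\theta$.

{\it Step 4. $S$ stays positive for small $\lambda>0$.} Fix a large $r_1\ge r_0$ and a small $\e_1\le\e_0$, depending on $\theta$. By continuous dependence, for small $\lambda$ we have
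\[
\begin{gathered}
\mathcal E(r_0)<\e_0,\qquad S>\theta\ \text{ on }[0,r_1],\qquad S(r_1)<2\theta,\\
\rho'(r_1)>1/\sqrt3,\qquad \lambda\rho(r_1)^2<\e_1.
\end{gathered}
\]
Let $r_2>r_1$ be the first radius at which $S=0$, or $\rho'=1/\sqrt3$, or $\lambda\rho^2=\e_1$. By (5.6) it is finite, with $\lambda r_2^2\le3\e_1$, and (5.7) holds on $[r_0,r_2]$. By (5.2) and (5.8),
\[
S(r_1)-S(r_2)\le C\int_{r_1}^{r_2}(r^{-3/2}+\lambda r)\,dr\le C(r_1^{-1/2}+\e_1).
\]
This $C$ does not depend on $r_1$ or $\e_1$, so we may assume the right side is at most $\theta/4$. Then $S(r_2)\ge\frac34S(r_1)>0$.

Suppose $\lambda\rho(r_2)^2=\e_1$. Then $r_2$ is comparable to $\lambda^{-1/2}$ as $\lambda\to0$, and (5.3), (5.8) give
\[
0\le12\rho'(r_2)^2-4\le\e_1\lambda\Big(\frac25-\frac34\Big)S(r_1)+O(\lambda^{5/4}).
\]
This is impossible for small $\lambda$. Therefore $\rho'(r_2)=1/\sqrt3$.

If $S$ had a first zero beyond $r_2$, then at that point $0<\rho'\le1/\sqrt3$ by concavity, and $m>0$ by (5.6). This contradicts (5.3). So $S>0$ for all $r$, and the soliton is complete.

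{\it Step 5. Conclusion.} By (5.1) and (5.6), the functions $p,q,p',q',a^{-1},b^{-1}$ are bounded for $r\ge1$, so the curvature is bounded. Since $p,q\to0$, also $p',q'\to0$, as noted before Lemma 5.2. Then (5.1) gives $\phi'p,\ \phi'q\ge\frac12-o(1)$. So $p,q\ge1/(7r)$ for large $r$, and $a,b\to\infty$. As $\phi\ge r^2/4$ and $\rho$ is concave, $e^{-\psi}$ is integrable. Thus the soliton is admissible, with $o$ any point at $r=0$.

Since $S$ is decreasing,
\[
\frac{\bar R}{R_0}\le\frac{2\theta}{\kappa_*}+\frac{\int_0^{r_1}\rho^4e^{-\lambda\phi}\,dr}{\int_0^\infty\rho^4e^{-\lambda\phi}\,dr}.
\]
As $\lambda\to0$ the numerator stays bounded. The denominator tends to infinity by Fatou's lemma, because the metric with $\lambda=0$ has infinite volume. Since $\theta$ is arbitrary, the lemma follows. \qed
\medskip

{\bf Proof of Theorem 5.1 (a).} We use the well-known expanding solitons on $\mathbb R^2$. For $\kappa>1/2$ let $g=dr^2+a^2g_{S^1}$ and $\psi'=\kappa a$, where
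\[
a''=a\big(\tfrac12-\kappa a'\big),\qquad a(0)=\psi(0)=0,\qquad a'(0)=1.
\]
Then $1/(2\kappa)<a'\le1$ and $R=2\kappa a'-1$. So these solitons are admissible, and $R_0=2\kappa-1$ is as large as we please.

Suppose the bound in (a) holds for some $c>0$. Apply it, together with the lower bound in (4.2), to the flows of Lemma 5.2, and let $\eta\to0$. Comparing the powers of $\eta$, we get
\[
\frac{cR_0}2\le\frac{R_0}{4-\e}+C,
\]
with $C$ independent of $\kappa$. Letting $R_0\to\infty$ and then $\e\to0$ gives $c\le1/2$. \qed
\medskip

{\bf Proof of Theorem 5.1 (b).} By Lemma 5.3 there are an admissible five-dimensional soliton and a number $\omega$ with $\bar R<\omega<cR_0/2$. On the flows of Lemma 5.2 with $\eta=1/j$, $j\ge3$, we have $V\ge c_1$ and
\[
G\,e^{c\ell}\ge c_1e^{-c(R_0+1)/2}\,j^{\,cR_0/2-\omega}\to\infty. \qed
\]

\end{document}
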